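\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sign}}

\begin{document}

\title{Urns with general local reinforcement:\\
the exact range of the chi-squared goodness of fit test}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aletti and Crimaldi proved a chi-squared goodness of fit theorem for the Rescaled P\'olya urn, whose predictive mean is linear in the past draws and forgets them geometrically. We determine how far such a theorem can go. Let the predictive mean be an arbitrary positive function of the past, on which the draws older than $m$ steps have influence at most $\rho_m$. We prove that: (i) the counts are asymptotically Gaussian for all such urns if and only if $\rho_m=o(m^{-1/2})$; (ii) the same condition is necessary and sufficient for the validity of a batch goodness of fit test, which uses one sample and no knowledge of the reinforcement; (iii) Pearson's statistic has a limit law for all such urns, without further normalization, if and only if $\sum_m\rho_m/\sqrt m<\infty$. Statement (i) gives the optimal condition on the variations for the central limit theorem in chains with complete connections, and it reaches beyond square summability.

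\medskip
\noindent{\em keywords:} central limit theorem; chain with complete connections; chi-squared test; coupling; $g$-measure; predictive mean; reinforcement; urn model.
\end{abstract}

\section{Introduction: framework and motivation}

Suppose that $N$ observations take values in a set of $k$ colors, that color $i$ appears $O_i$ times, and that its long-run probability is $p_i$. For independent observations, Pearson's statistic
\[
\chi_N^2=\sum_{i=1}^k\frac{(O_i-Np_i)^2}{Np_i}
\]
has the limit law $\chi^2(k-1)$. Dependence changes this limit \cite{GM,RS}, and the classical critical values may then reject a true hypothesis far too often.

Aletti and Crimaldi \cite{AC} proposed to describe large dependent samples by an urn with \emph{local} reinforcement, the Rescaled P\'olya (RP) urn. Its predictive mean fluctuates forever, its empirical mean has a deterministic limit, and $\chi^2_N$ converges in law to $\lambda\chi^2(k-1)$. They estimate the inflation factor $\lambda$ from independent clusters, and in \cite{AC2} they allow time-dependent parameters.

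The RP urn is linear and forgets at a geometric rate. In applications one has little reason to expect either property. This leaves two questions. How local must the reinforcement be for a chi-squared theory to exist? Can the fit be tested on a single sample, when the reinforcement mechanism is unknown? We answer both with necessary and sufficient conditions.

\subsubsection*{Local reinforcement rules}

We identify the colors with the canonical vectors $\bs e_1,\dots,\bs e_k$. A \emph{past} is a sequence of colors $x=(x_1,x_2,\dots)$, where $x_1$ is the most recent one. A \emph{rule} $g=(g_1,\dots,g_k)$ assigns to every past the law of the next draw, that is, the predictive mean. The influence of the draws older than $m$ steps is measured by the variation
\[
r_m(g)=\sup\big\{|\log g_i(x)-\log g_i(y)|:\ 1\le i\le k,\ \ x_j=y_j\text{ for all }j\le m\big\}.
\]
A \emph{profile} is a non-increasing sequence $\rho=(\rho_m)_{m\ge0}$ of positive numbers tending to zero. We fix $\delta\in(0,\frac1{4k}]$, as small as we like, and set
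\[
\G(\rho)=\{g:\ g_i\ge\delta\text{ for all }i,\quad r_m(g)\le\rho_m\text{ for all }m\}.
\]
The stationary RP urn corresponds to the rule
\[
g(x)=\frac{1-\gamma}{1-\beta}\,\bs p+(\gamma-\beta)\sum_{j\ge1}\beta^{j-1}x_j,\qquad 0<\beta<\gamma<1,
\]
for which $r_m=O(\beta^m)$. More generally, let $g(x)=\Phi(\sum_ja_jx_j)$, where $\sum_j|a_j|<\infty$ and $\Phi$ is any Lipschitz map with values in the open simplex. Then $r_m=O(\sum_{j>m}|a_j|)$.

These processes are the chains with complete connections of Doeblin and Fortet \cite{DF}, and their invariant laws are called $g$-measures. The invariant law is unique if $\sum r_m^2<\infty$ \cite{JO}, if $r_m=o(m^{-1/2})$ \cite{JOP,Hulse}, and if $\limsup\sqrt m\,r_m<2$ \cite{BCJO}. Uniqueness can fail \cite{BK}, even with variations in $\ell^{2+\eps}$ \cite{BHS}.

Less is known about the fluctuations. Invariance principles have been proved under summable memory decay \cite{MS} and under polynomial conditions that imply square summability \cite{GT}. When $\sum r_m^2<\infty$ the process has good mixing properties \cite{GGT}, and classical results such as \cite{Ib} are available once the variance is known to diverge. However, absolute regularity is itself equivalent to a form of square summability \cite{GGT}. We know of no earlier central limit theorem under a condition on the variations beyond $\ell^2$, and of no necessary and sufficient condition.

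\subsubsection*{Goodness of fit result}

Let $P_x$ be the law of the urn started from the past $x$. Let $W_1,\dots,W_{k-1}$ be independent $\chi^2(1)$ variables, and put $R_N=\sum_{m=1}^N\rho_m/\sqrt m$.

\begin{theorem}\label{th:main}
Let $\rho$ be a profile.
\begin{itemize}
\item[(a)] Assume $\rho_m=o(m^{-1/2})$. Every $g\in\G(\rho)$ has a unique invariant law, with color probabilities $p_1,\dots,p_k$, and $O_i/N\to p_i$ almost surely from every past. There are inflation factors $\lambda_{N,i}=\lambda_{N,i}(g)>0$ such that
\[
\sup_{g\in\G(\rho)}\ \sup_x\ \sup_{z\ge0}\Big|P_x(\chi^2_N\le z)-P\Big(\sum_{i=1}^{k-1}\lambda_{N,i}W_i\le z\Big)\Big|\longrightarrow0 .
\]
They are slowly varying in $N$, and $|\log\lambda_{N,i}|\le C(1+R_N)=o(\log N)$ for large $N$.
\item[(b)] If $\sum_m\rho_m/\sqrt m<\infty$, then (a) applies and each $\lambda_{N,i}$ has a limit $\lambda_i\in(0,\infty)$. Hence $\chi^2_N$ converges in law to $\sum_i\lambda_iW_i$.
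\item[(c)] If $\sum_m\rho_m/\sqrt m=\infty$, some $g\in\G(\rho)$ has a unique invariant law and satisfies $\chi^2_N\to\infty$ in probability. The rule can be chosen monotone: turning a past draw into color $1$ never decreases $g_1$.
\item[(d)] If $\limsup_m\sqrt m\,\rho_m>0$, some $g\in\G(\rho)$ has a unique invariant law, under which $O_1$ is not asymptotically Gaussian for any centering and scaling.
\end{itemize}
\end{theorem}

Part (a) follows from a multidimensional invariance principle, Theorem~\ref{th:clt}. The factors $\lambda_{N,i}$ are the eigenvalues of the covariance of the counts relative to the multinomial covariance. If $g$ commutes with the permutations of the colors they all coincide, and $\chi^2_N/\lambda_{N,1}$ converges in law to $\chi^2(k-1)$.

\subsubsection*{Statistical application}

We wish to test $H_0:\bs p=\bs p_0$ on one sample, knowing nothing about $g$. A star will denote the first $k-1$ components of a vector. Fix $L\ge k$, and cut the sample into $L$ consecutive batches of length $\lfloor N/L\rfloor$, discarding the remainder. Let $\bs y_l$ be the vector of the frequencies of the first $k-1$ colors in batch $l$, let $\bar{\bs y}$ be the mean of these vectors, and set
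\[
V=\frac1{L-1}\sum_{l=1}^L(\bs y_l-\bar{\bs y})(\bs y_l-\bar{\bs y})^\top,\qquad
H_N=L\,(\bar{\bs y}-\bs p_0^*)^\top V^{-1}(\bar{\bs y}-\bs p_0^*),
\]
with $H_N=0$ if $V$ is singular. Given $\alpha\in(0,1)$, the \emph{batch test} rejects $H_0$ when $\frac{L-k+1}{(k-1)(L-1)}H_N$ exceeds the quantile of order $1-\alpha$ of Fisher's law $F(k-1,L-k+1)$. This is the classical method of batch means \cite{GI,MG}. What is new is its exact range of validity.

\begin{theorem}\label{th:test}
Let $\rho$ be a profile.
\begin{itemize}
\item[(a)] Assume $\rho_m=o(m^{-1/2})$. Under $H_0$ the rejection probability tends to $\alpha$. For every $\eta>0$, it tends to $1$ on the alternatives $\|\bs p-\bs p_0\|\ge N^{-1/2+\eta}$. Both limits are uniform in $g\in\G(\rho)$ and in the past.
\item[(b)] Assume $\limsup_m\sqrt m\,\rho_m>0$. For the stationary urn of Theorem~\ref{th:main}(d), with $\bs p_0=\bs p$, the upper limit of the rejection probability is larger than $\alpha$, for all $L$ and $\alpha$.
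\end{itemize}
\end{theorem}

In case (a), the batches of a single sample thus replace the independent clusters of \cite{AC}. By uniformity and a diagonal argument, there is also a sequence $L=L_N\to\infty$, depending only on $(k,\delta,\rho)$, for which $H_N$ converges in law to $\chi^2(k-1)$ under $H_0$.

Our conditions are exact for the classes $\G(\rho)$; they are not necessary for an individual rule. The rule in Theorem~\ref{th:main}(d) is not monotone, and we do not determine the threshold for Gaussian limits among monotone rules.

\subsubsection*{Structure of the paper}

Section~\ref{sec:model} fixes the notation. Section~\ref{sec:prop} studies the four cases of Theorem~\ref{th:main}. The main difficulty is a lower bound for the fluctuations (Lemma~\ref{lem:growth}). In a sample of size $N$, the urn is only known to forget its past after a delay $o(N)$, and a negative feedback could in principle cancel almost all the noise. We exclude this by propagating a bound on conditional characteristic functions from one scale to the next. Section~\ref{sec:proof} deduces the two theorems above. The Appendix contains a maximal inequality and the coupling used throughout.

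\section{The urn model}\label{sec:model}

Let $\X=\{\bs e_1,\dots,\bs e_k\}^{\mathbb N}$. We write $x\sim_my$ if $x_j=y_j$ for all $j\le m$. Under $P_x$, the draws $\bs\xi_1,\bs\xi_2,\dots$ satisfy
\[
P_x(\bs\xi_{n+1}=\bs e_i\mid\bs\xi_1,\dots,\bs\xi_n)=g_i(X_n),\qquad X_n=(\bs\xi_n,\dots,\bs\xi_1,x_1,x_2,\dots).
\]
The process $(X_n)$ is a weak Feller Markov chain on the compact space $\X$, so it has an invariant law $\mu$. We write $P_\mu$ for the stationary law, extended to negative times when convenient. We set
\[
\bs p=E_\mu[\bs\xi_1],\qquad \bs S_n=\sum_{t=1}^n(\bs\xi_t^*-\bs p^*),\qquad \Sigma_n=E_\mu[\bs S_n\bs S_n^\top].
\]
Note that $p_i\ge\delta$ for all $i$.

A function $f$ on the colors is \emph{admissible} if $\max f-\min f=1$ and $E_\mu f(\bs\xi_1)=0$. For such a function put
\[
S_n=\sum_{t=1}^nf(\bs\xi_t),\qquad v_n^2=E_\mu S_n^2,\qquad
u_j^2=\sup_x\max_{n\le2^j}E_xS_n^2,\qquad
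\Delta_j=\sup_x\max_{n\le2^j}|E_xS_n|.
\]
Since $1/2\le\max|f|\le1$, we have $\sqrt\delta/2\le u_j\le2^j$. For $\bs a\ne\bs0$, the process $(\bs a^\top\bs S_n)_n$ is a multiple of $(S_n)_n$ for an admissible $f$, by a factor between $\|\bs a\|/\sqrt k$ and $2\|\bs a\|$. Stationarity and the Markov property give $v_{m+n}^2=v_m^2+v_n^2+2E_\mu[S_m\,E_{X_m}S_n]$. Therefore
\begin{equation}\label{eq:add}
|v_{m+n}^2-v_m^2-v_n^2|\le2u_j\Delta_j\qquad\text{for }m,n\le2^j .
\end{equation}
We also use the quantities
\[
\eps(m,n)=\big(\exp(e^{2\rho_0}n\rho_m^2)-1\big)^{1/2},\qquad \eps_j=\eps(2^j-1,2^j).
\]
If $\rho_m=o(m^{-1/2})$, then $\eps_j\le C2^{j/2}\rho_{2^j-1}\to0$. Since $\rho$ is monotone, it follows that
\begin{equation}\label{eq:cond}
\sum_{i<j}\eps_i\le C(1+R_N)\qquad\text{whenever }N>2^{j-1}.
\end{equation}

Except in Sections~\ref{sec:div} and~\ref{sec:crit}, the positive constants $c,C$ and the meaning of ``large'' depend only on $(k,\delta,\rho)$. Every $o(\cdot)$ is uniform in $g\in\G(\rho)$, in the past, and in the admissible function. Uniform convergence in law means convergence along arbitrary sequences of rules and pasts.

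The two counterexamples have a common form. Give the \emph{spin} $+1$ to color $1$ and the spin $-1$ to the other colors, and let $s_t$ be the spin of $\bs\xi_t$. For a function $F$ of the past spins with $|F|\le1/2$, define
\begin{equation}\label{eq:spin}
g_1=\frac{1+F}2,\qquad g_i=\frac{1-F}{2(k-1)}\quad(i\ge2).
\end{equation}
Then $g_i\ge\frac1{4k}$ and $r_m(g)\le2\sup_{x\sim_my}|F(x)-F(y)|$. We write $F(t)=F(X_{t-1})$ for the conditional mean of $s_t$.

\section{Properties of the urn model}\label{sec:prop}

\subsection{The case $\rho_m=o(m^{-1/2})$}

\begin{theorem}\label{th:clt}
Assume $\rho_m=o(m^{-1/2})$. Every $g\in\G(\rho)$ has a unique invariant law. For large $N$ the matrix $\Sigma_N$ is positive definite, and
\begin{equation}\label{eq:slow}
\max_{n\le N}\Big\|\Sigma_N^{-1/2}\Sigma_n\Sigma_N^{-1/2}-\frac nN\,Id\Big\|=o(1).
\end{equation}
Under $P_x$, the process $(\Sigma_N^{-1/2}\bs S_{\lfloor Nt\rfloor})_{t\in[0,1]}$ converges in law to a standard Brownian motion in $\mathbb R^{k-1}$, uniformly in $g$ and $x$.
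\end{theorem}

Uniqueness is known \cite{JOP,Hulse}. It also follows from Theorem~\ref{th:coupling}(i), which shows that, for fixed $m$ and every $x$,
\begin{equation}\label{eq:conv}
\text{the $P_x$-law of }(\bs\xi_{2^J-m+1},\dots,\bs\xi_{2^J})\text{ tends to its $P_\mu$-law as }J\to\infty .
\end{equation}
The rest of the proof has three steps. We first show that the fluctuations grow at least polynomially, then that their variance is regularly varying, and finally that they are Gaussian.

\subsubsection{A lower bound for the fluctuations}

\begin{lemma}\label{lem:growth}
We have $u_j\ge c\,2^{j/4}$ for all $j$.
\end{lemma}

\begin{proof}
For even $m$ and real $\theta$, define
\[
\phi(m,\theta)=\sup_xE_x\Big|E_x\big[e^{i\theta S_m}\bigm|\bs\xi_{m/2+1},\dots,\bs\xi_m\big]\Big|
=\sup_x\sup_\Psi\big|E_x[e^{i\theta S_m}\Psi]\big|,
\]
where $\Psi$ ranges over the complex functions of $(\bs\xi_{m/2+1},\dots,\bs\xi_m)$ with $|\Psi|\le1$. Conditioning on the second half of the sample makes this quantity insensitive to the later response of the urn. (Conditional characteristic functions are a familiar tool for dependent sums; see \cite{GH}.)

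\smallskip
\emph{Step 1: $\phi(2^J,\pi)\le3/4$ for large $J$.}
Let $m=2^J$, and choose colors $a,b$ with $f(a)-f(b)=1$. Apply Theorem~\ref{th:coupling} with $y=x$, marking the second copy by a prime. At time $n$, prescribe the pair $(a,a)$ if $\cos\pi(S_{n-1}-S'_{n-1})\le0$, and the pair $(a,b)$ otherwise. Then $\cos\pi(S_T-S_T')\le0$.

On $\{T\le m/2\}$ we have $\Psi=\Psi'$ and $S_m-S_m'=S_T-S_T'$. On this event, therefore, $|e^{i\pi S_m}\Psi+e^{i\pi S_m'}\Psi'|\le\sqrt2$. Both copies have law $P_x$, so for large $J$
\[
\big|E_x[e^{i\pi S_m}\Psi]\big|\le\tfrac{\sqrt2}2+P(T>m/2)\le\tfrac{\sqrt2}2+2\tau_J\le\tfrac34 .
\]

\smallskip
\emph{Step 2: if $\phi(m,\theta)\le3/4$, then $\phi(m,\theta/2)\le15/16$.}
Every characteristic function $\varphi$ satisfies $1-|\varphi(\theta)|\le4(1-|\varphi(\theta/2)|)$. To see this, translate the variable so that $\varphi(\theta/2)\ge0$, and use $1-\cos2z\le4(1-\cos z)$. Now apply the inequality to the conditional law of $S_m$ and integrate.

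\smallskip
\emph{Step 3: $\phi(16m,\theta)\le\phi(m,\theta)^8+8\,\eps(m/2,16m)$.}
Let $\Psi$ be a function of $(\bs\xi_{8m+1},\dots,\bs\xi_{16m})$ with $|\Psi|\le1$. For $0\le l\le8$ set
\[
G_l(z)=E_z\Big[e^{i\theta S_{(16-l)m}}\,\Psi\big(\bs\xi_{(8-l)m+1},\dots,\bs\xi_{(16-l)m}\big)\Big],\qquad A_l=\sup_z|G_l(z)|.
\]
Then $A_8\le1$, and the Markov property gives $G_{l-1}(x)=E_x[e^{i\theta S_m}G_l(X_m)]$. Fix a past $z^0$ and put $\widetilde X_m=(\bs\xi_m,\dots,\bs\xi_{m/2+1},z^0)$. Since $X_m\sim_{m/2}\widetilde X_m$, Lemma~\ref{lem:block} yields
\[
|G_l(X_m)-G_l(\widetilde X_m)|\le\eps(m/2,16m).
\]
The variable $G_l(\widetilde X_m)$ is a function of $(\bs\xi_{m/2+1},\dots,\bs\xi_m)$, bounded by $A_l$. Hence $A_{l-1}\le\phi(m,\theta)A_l+\eps(m/2,16m)$. Iterating this inequality bounds $A_0$ as claimed.

\smallskip
\emph{Conclusion.}
We have $(15/16)^8<0.6$ and $\eps(m/2,16m)\to0$. By Steps 2 and 3, for large even $m$ and every $\theta$,
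\[
\phi(m,\theta)\le3/4\quad\Longrightarrow\quad\phi(16m,\theta/2)\le3/4 .
\]
Fix a large $J$. Step 1 and induction give $\phi(2^{J+4l},2^{-l}\pi)\le3/4$ for all $l\ge0$. The choice $\Psi=1$ shows that $1-\theta^2E_xS_m^2/2\le\phi(m,\theta)$. Thus $u_{J+4l}\ge2^l/(\pi\sqrt2)$. The lemma follows, because $(u_j)$ is non-decreasing and $u_0\ge\sqrt\delta/2$.
\end{proof}

\subsubsection{Regular variation of the variance}

\begin{proposition}\label{prop:mom}
For large $j$ we have
\begin{equation}\label{eq:rec}
u_i\le2^{(i-j)/8}u_j\quad(i\le j),\qquad u_j=(1+o(1))\,v_{2^j}.
\end{equation}
For large $N$, uniformly in $n\le N$,
\begin{equation}\label{eq:mom}
E_xS_n=o(v_N),\qquad E_xS_n^2=\Big(\frac nN+o(1)\Big)v_N^2,\qquad E_x\max_{t\le N}S_t^4\le Cv_N^4 .
\end{equation}
\end{proposition}

\begin{proof}
Set $\omega_j=\max_{i\le j}2^{(j-i)/8}u_i$ and $M_j=\max_{n\le2^j}|S_n|$. Couple $P_x$ and $P_y$ by Theorem~\ref{th:coupling} with $J=j$. For $n\le2^j$ and $0\le l\le j$,
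\[
|S_n-S_n'|\le M_{j-l}+M'_{j-l}+(M_j+M_j')\,\mathbf 1_{\{T>2^{j-l}\}} .
\]
By Lemma~\ref{lem:max} and H\"older's inequality, $\|S_n-S_n'\|_2\le\eta_j\omega_j$, where
\[
\eta_j=C\min_{l\le j}\big(2^{-l/8}+(2^l\tau_j)^{1/4}\big)\longrightarrow0 .
\]
The $\mu$-averages of $E_yS_n$ and $E_yS_n^2$ are $0$ and $v_n^2$. Consequently
\begin{equation}\label{eq:forget}
\Delta_j\le\eta_j\omega_j,\qquad \big|(E_xS_n^2)^{1/2}-v_n\big|\le\eta_j\omega_j\quad(n\le2^j).
\end{equation}

Call $j$ a \emph{record} if $\omega_j=u_j$. Choose $j_0$ so that $\eta_j\le1/10$ for all $j\ge j_0$, and let $j\ge j_0$ be a record. By \eqref{eq:forget}, some $n\le2^j$ satisfies $v_n\ge(1-\eta_j)u_j$. Then \eqref{eq:add} gives
\[
u_{j+1}^2\ge v_{2n}^2\ge\big(2(1-\eta_j)^2-2\eta_j\big)u_j^2\ge2^{1/4}u_j^2 .
\]
Hence $j+1$ is a record too.

It remains to find a first record. For $j<j_0$ we have $2^{-j/8}u_j\le2^{j_0}$. By Lemma~\ref{lem:growth} there is $j_1$, depending only on $(k,\delta,\rho)$, with $2^{-j_1/8}u_{j_1}>2^{j_0}$. A maximizer of $2^{-j/8}u_j$ over $j\le j_1$ is then a record in $[j_0,j_1]$. So every $j\ge j_1$ is a record, which is the first part of \eqref{eq:rec}.

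Let now $j\ge j_1$, $l\le j$ and $b=2^{j-l}$. Write $n\le2^j$ as $qb+s$ with $0\le s<b$. Repeated use of \eqref{eq:add} and \eqref{eq:forget} gives
\[
|v_n^2-qv_b^2-v_s^2|\le2^{l+1}\eta_ju_j^2,\qquad |v_{2^j}^2-2^lv_b^2|\le2^{l+1}\eta_ju_j^2 .
\]
Moreover $v_s^2$ and $v_b^2$ are at most $u_{j-l}^2\le2^{-l/4}u_j^2$. Therefore
\[
|v_n^2-n2^{-j}v_{2^j}^2|\le\big(2^{l+2}\eta_j+2^{1-l/4}\big)u_j^2 .
\]
Letting $l$ grow slowly with $j$, we see that the left side is $o(u_j^2)$, uniformly in $n\le2^j$. Together with \eqref{eq:forget}, this yields $u_j=(1+o(1))v_{2^j}$.

Finally, if $2^{j-1}<N\le2^j$, then $v_N^2=(N2^{-j}+o(1))u_j^2$. Thus \eqref{eq:mom} follows from the last estimate, from \eqref{eq:forget} and from Lemma~\ref{lem:max}.
\end{proof}

\subsubsection{Proof of the invariance principle}

Averaging \eqref{eq:mom} with respect to $\mu$ gives $v_n^2/v_N^2=n/N+o(1)$. Also $v_N\to\infty$, by Lemma~\ref{lem:growth}. Both facts are uniform in $f$. Hence $\Sigma_N$ is positive definite for large $N$, and \eqref{eq:slow} holds.

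We now use Bernstein's blocks, as in \cite{Ib}. Let $\theta$ vary in a bounded set, and fix an integer $L\ge\sup\theta^2$. Cut $\{1,\dots,N\}$ into $L$ intervals whose lengths $n$ equal $\lfloor N/L\rfloor$ or $\lceil N/L\rceil$. By \eqref{eq:mom} we have $E_x|S_n|^3\le Cv_n^3=C(L^{-3/2}+o(1))v_N^3$, and so
\[
\Big|E_xe^{i\theta S_n/v_N}-\Big(1-\frac{\theta^2}{2L}\Big)\Big|\le C|\theta|^3L^{-3/2}+o(1).
\]
This bound is uniform in $x$. Applying it successively to the $L$ intervals, we get
\[
\Big|E_xe^{i\theta S_N/v_N}-\Big(1-\frac{\theta^2}{2L}\Big)^L\Big|\le C|\theta|^3L^{-1/2}+o(1).
\]
Letting $N\to\infty$ and then $L\to\infty$ gives $E_xe^{i\theta S_N/v_N}=e^{-\theta^2/2}+o(1)$.

For $\bs\theta\in\mathbb R^{k-1}\setminus\{\bs0\}$ we can write $\bs\theta^\top\Sigma_N^{-1/2}\bs S_n=\|\bs\theta\|S_n/v_N$, with an admissible $f$ that depends on $N$. All our estimates are uniform in $f$. Hence, when $n/N\to t\in(0,1]$,
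\[
E_x\exp\big(i\bs\theta^\top\Sigma_N^{-1/2}\bs S_n\big)=e^{-t\|\bs\theta\|^2/2}+o(1).
\]
Uniformity in $x$ and the Markov property show that the increments over disjoint intervals are asymptotically independent. This proves the convergence of the finite-dimensional laws.

For tightness, fix $\eta>0$ and a coordinate of the normalized process. By \eqref{eq:mom}, the probability that it moves by more than $\eta$ within one of the $L$ intervals above is at most $CL(L^{-2}+o(1))\eta^{-4}$. This is small when $L$ and then $N$ are large, which is the usual criterion \cite{Bill}. Theorem~\ref{th:clt} is proved.\qed

\subsection{The case $\sum_m\rho_m/\sqrt m<\infty$}

By monotonicity, this condition implies $\rho_m=o(m^{-1/2})$. We prove a bound that holds in the whole of the larger class.

\begin{theorem}\label{th:size}
Assume $\rho_m=o(m^{-1/2})$. For large $N$, every eigenvalue $\ell$ of $\Sigma_N/N$ satisfies $|\log\ell|\le C(1+R_N)$. If $\sum_m\rho_m/\sqrt m<\infty$, then $\Sigma_N/N$ converges to a positive definite matrix.
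\end{theorem}

\begin{proof}
Theorem~\ref{th:coupling}(iii), Lemma~\ref{lem:growth} and \eqref{eq:rec} give, for large $j$,
\[
\frac{\Delta_j}{u_j}\le d_j:=C2^{-j/16}+C\sum_{i<j}2^{(i-j)/16}\eps_i .
\]
Here $d_j\to0$ and $\sum_{i<j}d_i\le C(1+\sum_{i<j}\eps_i)$. By \eqref{eq:add} and \eqref{eq:rec}, for large $j$,
\[
\Big|\log\frac{v_{2^{j+1}}^2}{2^{j+1}}-\log\frac{v_{2^j}^2}{2^j}\Big|\le Cd_j .
\]
At a fixed large index, $v_{2^j}$ lies between two positive constants. Moreover $v_N^2/N=(1+o(1))v_{2^j}^2/2^j$ for $2^{j-1}<N\le2^j$. Summing over $j$ and using \eqref{eq:cond}, we obtain $|\log(v_N^2/N)|\le C(1+R_N)$.

If $R_N$ is bounded, then $\sum_jd_j<\infty$, so $v_N^2/N$ has a finite positive limit. These statements hold for every admissible $f$, and the theorem follows by polarization.
\end{proof}

\subsection{The case $\sum_m\rho_m/\sqrt m=\infty$}\label{sec:div}

\begin{proof}[Proof of Theorem~\ref{th:main}(c)]
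We use a mixture of majority rules, of the type introduced by Bramson and Kalikow \cite{BK}. For $j\ge1$ let $m_j=2^j+1$ and $b_j=2^{j/2}(\rho_{m_j}-\rho_{m_{j+1}})$. Then
\[
4\sum_jb_j\ge\sum_jb_j\sum_{i\le j}2^{(i-j)/2}=\sum_i2^{i/2}\rho_{m_i}=\infty .
\]
We can therefore choose $0\le a_j\le\min(b_j,1)/8$ with $a_j\to0$ and $\sum_ja_j=\infty$. Put $w_j=2^{-j/2}a_j$, and use \eqref{eq:spin} with
\[
F(t)=\sum_{j\ge1}w_j\sgn(s_{t-1}+\dots+s_{t-m_j}).
\]
This rule is monotone, and $|F|\le1/2$. If $j$ is the least index with $m_j>m$, then $r_m\le4\sum_{i\ge j}w_i$. This sum is at most $\rho_{m_j}\le\rho_m$, and it is also $o(m^{-1/2})$. So $g\in\G(\rho)$, and Theorem~\ref{th:clt} applies.

The spins form by themselves a two-color urn with a unique invariant law. Since $F$ is odd, this law is symmetric. In particular $p_1=1/2$. Let $U_n=s_1+\dots+s_n$.

Under $P_x$, the spins can be realized as increasing functions of independent uniform variables, because $F$ is increasing. By Harris's inequality, any two increasing functions of finitely many spins have non-negative covariance. By \eqref{eq:conv}, the same is true under $P_\mu$. It follows that $E_\mu[s_0s_t]\ge0$, so that
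\[
E_\mu U_n^2\ge n,\qquad \frac{E_\mu U_n^2}n\longrightarrow1+2\sum_{t\ge1}E_\mu[s_0s_t]\in[1,\infty].
\]
The central limit theorem then gives $E_\mu|U_n|\ge c\sqrt n$ for large $n$. All the terms in the next sums are non-negative, so by stationarity
\begin{align*}
\sum_{t\ge1}E_\mu[s_0s_t]=\sum_{t\ge1}E_\mu[s_0F(t)]
&\ge\sum_jw_j\sum_{t=1}^{m_j}E_\mu\big[s_0\sgn(s_{t-1}+\dots+s_{t-m_j})\big]\\
&=\sum_jw_j\,E_\mu|U_{m_j}|=\infty .
\end{align*}
Thus $E_\mu U_N^2/N\to\infty$, while $U_N/(E_\mu U_N^2)^{1/2}$ is asymptotically standard Gaussian from every past. Hence $\chi^2_N\ge U_N^2/(2N)\to\infty$ in probability.
\end{proof}

\subsection{The case $\limsup_m\sqrt m\,\rho_m>0$}\label{sec:crit}

We build a rule that, at each scale of a sparse sequence, adds to the sample a bounded random drift determined by the past. The drift is removed shortly afterwards, so the scales do not interfere.

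\medskip\noindent\textbf{Construction.}
Since $\rho$ is monotone, there are $a\in(0,1/2]$ and integers $m_j\ge1$ such that $m_{j+1}\ge4^jm_j$ and $\rho_{4m_j}\ge a/\sqrt{m_j}$ for all $j\ge1$. Let $w_j=a/(16\sqrt{m_j})$ and $h(z)=\max(-1,\min(1,z))$. Use \eqref{eq:spin} with
\[
F(t)=\sum_{j\ge1}w_jD_j(t),\qquad D_j(t)=\psi_j(t)-\psi_j(t-2m_j),\qquad
\psi_j(t)=h\Big(m_j^{-1/2}\sum_{v=t-2m_j}^{t-m_j-1}s_v\Big).
\]
Then $|F|\le4w_1\le1/8$, and $D_j(t)$ depends only on the spins $s_v$ with $t-4m_j\le v<t-m_j$. If $j$ is the least index with $4m_j>m$, then
\[
r_m\le8\sum_{i\ge j}w_i\le\frac a{\sqrt{m_j}}\le\min\big(\rho_m,\ m^{-1/2}\big).
\]
So $g\in\G(\rho)$. By \cite[Theorem~1]{BCJO}, a positive rule with $\limsup\sqrt m\,r_m<2$ has a unique invariant law. The stationary process is therefore ergodic. We work with its two-sided version and set $\F_t=\sigma(\bs\xi_v:v\le t)$.

Stationarity gives $E_\mu F(t)=0$. Hence \eqref{eq:spin} reads $g(X_{t-1})^*=\bs p^*+F(t)\bs b$, for a fixed vector $\bs b$ with first component $1/2$. The vectors
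\[
\bs\zeta_t=\bs\xi_t^*-\bs p^*-F(t)\bs b
\]
are bounded stationary martingale differences. Their covariance $\Sigma$ is positive definite, because $g_i\ge\delta$.

For an interval of times $I$, telescoping gives $|\sum_{t\in I}D_i(t)|\le\min(4m_i,2|I|)$. We use the first bound for $i<j$ and the second for $i>j$. Uniformly in $|I|\le m_j$, we obtain
\begin{equation}\label{eq:onescale}
\sum_{t\in I}F(t)=w_j\sum_{t\in I}D_j(t)+o(\sqrt{m_j}).
\end{equation}

\medskip\noindent\textbf{Limit of the batch sums.}
Fix $L\ge1$ and $\kappa\in(0,1/L]$. Write $m=m_j$, $n=\lfloor\kappa m\rfloor$ and $I_l=\{(l-1)n+1,\dots,ln\}$ for $l\le L$. By \eqref{eq:onescale},
\[
\frac1{\sqrt n}\sum_{t\in I_l}(\bs\xi_t^*-\bs p^*)=\frac1{\sqrt n}\sum_{t\in I_l}\bs\zeta_t+B_{j,l}\,\bs b+o(1),\qquad
B_{j,l}=\frac{w_j}{\sqrt n}\sum_{t\in I_l}D_j(t).
\]
The variables $B_{j,l}$ are $\F_0$-measurable, and $|B_{j,l}|\le a\sqrt\kappa/8$.

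The martingale terms are asymptotically independent of $\F_0$. Indeed, fix vectors $\bs\theta_1,\dots,\bs\theta_L$, and let $Z_t=n^{-1/2}\bs\theta_l^\top\bs\zeta_t$ for $t\in I_l$. Put $\Pi=\prod_{t\le Ln}E_\mu[e^{iZ_t}\mid\F_{t-1}]$. A second-order expansion and the ergodic theorem show that, for large $j$, $1/\Pi$ is uniformly bounded, and that $\Pi\to\exp(-\frac12\sum_l\bs\theta_l^\top\Sigma\bs\theta_l)$ in probability. The claim then follows from the identity $E_\mu[e^{i\sum_tZ_t}/\Pi\mid\F_0]=1$.

Along a subsequence of $j$, the normalized batch sums thus converge in law to
\begin{equation}\label{eq:limit}
(\bs Y_l+B_l\,\bs b)_{l\le L},
\end{equation}
where the $\bs Y_l$ are independent with law $\mathcal N(\bs0,\Sigma)$, and $\bs B=(B_1,\dots,B_L)$ is independent of them. We claim that, with positive constants that do not depend on $\kappa$,
\begin{equation}\label{eq:B}
|B_l|\le\frac{a\sqrt\kappa}8,\qquad P\Big(B_1=\pm\frac{a\sqrt\kappa}8\Big)\ge c\ \text{ for each sign},\qquad \|B_l-B_1\|_2\le C\kappa .
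\end{equation}

The first bound is clear. For the second, consider the following event. The sum of $s_t-F(t)$ exceeds $2\sqrt m$ on every interval of length $m$ inside $(-2m,0]$, and is less than $-2\sqrt m$ on every interval of length $m$ inside $(-4m,-2m]$. For large $j$, by \eqref{eq:onescale}, this event forces $D_j(t)=2$ for all $1\le t\le m$. Stationary ergodic square integrable martingale differences satisfy the invariance principle \cite[Theorem~18.3]{Bill}. So the lower limit of the probability of this event is at least the Wiener measure of a non-empty open set, which is positive. The other sign is treated in the same way.

For the third bound, \eqref{eq:onescale} shows that a sum of at most $Ln$ consecutive spins has $L^2$ norm at most $(C\sqrt\kappa+o(1))\sqrt m$. Since $h$ is Lipschitz, $\|D_j(t+(l-1)n)-D_j(t)\|_2\le C\sqrt\kappa+o(1)$. It remains to use $w_j\sqrt n\le\sqrt\kappa$.

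\begin{proof}[Proof of Theorem~\ref{th:main}(d)]
Take $L=\kappa=1$. Along a subsequence, $(O_1-N/2)/\sqrt N$ converges in law to the sum of a non-degenerate Gaussian variable and the independent variable $B_1/2$. By \eqref{eq:B}, $B_1$ is bounded and not constant, so it is not Gaussian. By Cram\'er's decomposition theorem the sum is not Gaussian. By the convergence of types theorem, no other centering and scaling can give a standard Gaussian limit.
\end{proof}

\section{Proof of the goodness of fit results (Theorems \ref{th:main} and \ref{th:test})}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Parts (c) and (d) were proved in Sections~\ref{sec:div} and~\ref{sec:crit}. Assume $\rho_m=o(m^{-1/2})$, so that $R_N=o(\log N)$. By \eqref{eq:mom} and Theorem~\ref{th:size}, $E_xS_N^4\le N^{2+o(1)}$. The Borel--Cantelli lemma gives $O_i/N\to p_i$ almost surely.

Let $\Gamma=\operatorname{diag}(\bs p^*)-\bs p^*\bs p^{*\top}$. Its inverse is $\operatorname{diag}(\bs p^*)^{-1}+p_k^{-1}\bs1\bs1^\top$, so its eigenvalues lie between two positive constants. As in \cite[Section~4]{AC}, this formula gives $\chi^2_N=N^{-1}\bs S_N^\top\Gamma^{-1}\bs S_N$. Hence
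\[
\chi^2_N=\bs Z_N^\top A_N\bs Z_N,\qquad \bs Z_N=\Sigma_N^{-1/2}\bs S_N,\qquad A_N=N^{-1}\Sigma_N^{1/2}\Gamma^{-1}\Sigma_N^{1/2}.
\]
Let $\lambda_{N,1}\ge\dots\ge\lambda_{N,k-1}$ be the eigenvalues of $A_N$. They are also those of $\Gamma^{-1/2}(\Sigma_N/N)\Gamma^{-1/2}$.

By Theorem~\ref{th:clt}, $\bs Z_N$ converges in law, uniformly, to a standard Gaussian vector. Weak convergence to an absolutely continuous law is uniform over convex Borel sets \cite{Rao}. The sets $\{\bs z:\bs z^\top A_N\bs z\le z\}$ are convex, so the approximation in (a) follows.

Slow variation of the $\lambda_{N,i}$ follows from \eqref{eq:slow} and the min-max principle. The bound on $\log\lambda_{N,i}$ and part (b) follow from Theorem~\ref{th:size}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:test}]
(a) Let $n=\lfloor N/L\rfloor$. By Theorem~\ref{th:clt}, the vectors $n\Sigma_n^{-1/2}(\bs y_l-\bs p^*)$, $l\le L$, converge in law, uniformly, to independent standard Gaussian vectors. The statistic $H_N$ is unchanged when one invertible affine map is applied to all the $\bs y_l$ and to $\bs p_0^*$. Under $H_0$, it therefore converges in law to Hotelling's statistic for a Gaussian sample of size $L$ in dimension $k-1$. This gives the stated Fisher law.

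If $\|\bs p-\bs p_0\|\ge N^{-1/2+\eta}$, then $\|n\Sigma_n^{-1/2}(\bs p^*-\bs p_0^*)\|\ge N^{\eta-o(1)}$ by Theorem~\ref{th:size}. The standardized matrix $V$ still converges in law to an almost surely invertible matrix. Hence $H_N\to\infty$ in probability, uniformly.

(b) Use the notation of Section~\ref{sec:crit}, with $N=Ln$. For $\bs z\in\mathbb R^L$, let $\mathcal R(\bs z)$ be the probability that the test rejects when the vectors $\bs y_l-\bs p_0^*$ are replaced by $\bs Y_l+z_l\bs b$. The boundary of the rejection region has Lebesgue measure zero. So, by \eqref{eq:limit}, the rejection probability tends to $E[\mathcal R(\bs B)]$ along a subsequence.

The function $\mathcal R$ is a Gaussian integral, hence smooth. It is even, it does not depend on $\kappa$, and $\mathcal R(\bs0)=\alpha$. Thus
\[
\mathcal R(\bs z)=\alpha+Q(\bs z)+O(\|\bs z\|^4)
\]
for a quadratic form $Q$. When $\bs z=z\bs1$, the statistic has a non-central Fisher law, with non-centrality parameter $Lz^2\,\bs b^\top\Sigma^{-1}\bs b$. This law is a Poisson mixture of stochastically increasing laws, so the power has a positive derivative in that parameter at zero. Therefore $Q(\bs1)>0$. By \eqref{eq:B},
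\[
E[\mathcal R(\bs B)]=\alpha+Q(\bs1)E[B_1^2]+O(\kappa^{3/2})\ge\alpha+c\kappa-C\kappa^{3/2},
\]
which is larger than $\alpha$ for small $\kappa$.
\end{proof}

\appendix
\section{Appendix}

\subsection{A maximal inequality}

The next lemma is Ottaviani's argument, with the Markov property in place of independence.

\begin{lemma}\label{lem:max}
Let $M_j=\max_{n\le2^j}|S_n|$. Then $E_xM_j^4\le Cu_j^4$ for all $x$ and $j$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the first $n$ with $|S_n|>6u_j$. On $\{\sigma\le2^j\}$, Chebyshev's inequality and the strong Markov property show that $|S_{2^j}-S_\sigma|\le3u_j$ with conditional probability at least $8/9$. Hence
\[
\tfrac89\,P_x(\sigma\le2^j)\le P_x(|S_{2^j}|>3u_j)\le\tfrac19 .
\]
Since $|S_\sigma|\le6u_j+1$, restarting at $\sigma$ and using induction gives $P_x(M_j>l(6u_j+1))\le8^{-l}$ for all $l\ge1$. Finally, $u_j\ge\sqrt\delta/2$.
\end{proof}

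\subsection{Coupling technique}

\begin{lemma}\label{lem:block}
Let $x\sim_my$, and let $\Phi$ be a complex function of $(\bs\xi_1,\dots,\bs\xi_n)$. Then
\[
|E_x\Phi-E_y\Phi|\le\eps(m,n)\,(E_y|\Phi|^2)^{1/2}.
\]
\end{lemma}

\begin{proof}
If $z\sim_mz'$, then
\[
\sum_i\frac{g_i(z)^2}{g_i(z')}=1+\sum_ig_i(z')\Big(\frac{g_i(z)}{g_i(z')}-1\Big)^2\le1+e^{2\rho_0}\rho_m^2 .
\]
The relation $\sim_m$ is preserved when the same draws are added to both pasts. Let $P$ and $P'$ be the laws of the first $n$ draws under $P_x$ and $P_y$. Summing over the draws from the last to the first, we get $\sum_wP(w)^2/P'(w)\le1+\eps(m,n)^2$. Equivalently, $\sum_w(P(w)-P'(w))^2/P'(w)\le\eps(m,n)^2$. The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

Couplings by growing blocks, restarted after each failure, go back to Johansson, \"Oberg and Pollicott \cite{JOP}; see also \cite{BCJO,GT,Hulse}. We add a prescribed first step to each attempt, and we keep track of the sums over the blocks.

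\begin{theorem}\label{th:coupling}
Assume $\rho_m=o(m^{-1/2})$. There are numbers $\tau_J\to0$ with the following property. Let $g\in\G(\rho)$, $x,y\in\X$ and $J\ge1$. For each $n\ge1$, prescribe a pair of colors as an arbitrary function of the first $n-1$ draws of two sequences. Then there are a coupling $(\bs\xi_n),(\bs\xi_n')$ of $P_x$ and $P_y$, and a random time $T\ge1$, such that:
\begin{itemize}
\item[(i)] $\bs\xi_n=\bs\xi_n'$ for $T<n\le2^J$, and $E[T]\le\tau_J2^J$;
\item[(ii)] $(\bs\xi_T,\bs\xi_T')$ is the pair prescribed at time $T$;
\item[(iii)] for every admissible $f$ and every $n\le2^J$,
\[
|E_xS_n-E_yS_n|\le C2^{J/16}+C\sum_{j<J}2^{(J-j)/16}\eps_ju_j .
\]
\end{itemize}
The bound in (iii) consequently holds for $\Delta_J$.
\end{theorem}

\begin{proof}
Put $q_j=\max(1-\eps_j,\delta^{2^j})$. Suppose that two pasts agree on their last $2^j-1$ draws, and let $P,P'$ be the corresponding laws of the next $2^j$ draws. Lemma~\ref{lem:block} and the bound $g_i\ge\delta$ give $\sum_w\min(P(w),P'(w))\ge q_j$. So these draws can be coupled in such a way that they coincide on an event of probability exactly $q_j$, which we call success.

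An \emph{attempt} consists of a one-step \emph{seed}, followed by blocks $0,1,\dots,J-1$, where block $j$ has length $2^j$. In the seed, we couple the two draws so that they equal the prescribed pair on an event of probability exactly $\delta$, again called success. If the seed and the blocks $0,\dots,j-1$ have succeeded, the two pasts agree on their last $2^j-1$ draws, and we couple block $j$ as above. After a failed seed or block, a new attempt starts. Once an attempt has succeeded entirely, the two sequences continue independently.

At the start of each seed or block, its length is determined by the joint history. Given that history, each copy has its correct conditional law. Hence the two marginal laws are $P_x$ and $P_y$. Let $T$ be the time of the seed of the successful attempt. Then (ii) holds, and the draws agree at times $T+1,\dots,T+2^J-1$.

The number of blocks of level $j$ that are run is geometric, with mean $n_j=(q_j\cdots q_{J-1})^{-1}$. The mean number of seeds is $n_0/\delta$. Since $q_j>0$ and $q_j\to1$, we have $n_j\le C2^{(J-j)/16}$. An attempt that fails in block $j$ lasts $2^{j+1}$ steps, and the mean number of such attempts is $(1-q_j)n_j\le\eps_jn_j$. Therefore
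\[
2^{-J}E[T]\le C2^{-J/2}+C\sum_{j<J}2^{(j-J)/2}\eps_j=:\tau_J\longrightarrow0,
\]
which proves (i).

For (iii), the seeds and blocks cover $\{1,\dots,n\}$, and we split $S_n-S_n'$ accordingly. A seed contributes at most $1$ in absolute value. For a block of level $j$, condition on the joint history at its start. The sum of $f$ over the part of the block that lies in $\{1,\dots,n\}$ has conditional $L^2$ norm at most $u_j$. By Lemma~\ref{lem:block}, the conditional mean of the contribution of this block is at most $\eps_ju_j$ in absolute value. Thus
\[
|E_xS_n-E_yS_n|\le\frac{n_0}\delta+\sum_{j<J}n_j\eps_ju_j ,
\]
which gives (iii). The last assertion follows by integrating in $y$ with respect to $\mu$.
\end{proof}

\end{document}
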